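\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\head}[1]{\vskip2mm\noindent{\bf #1}\ }

\begin{document}

\title{Was SN1987A Just a Cooling Black Body?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Do the SN1987A neutrinos require an initial emission distinct from cooling?
Can this be decided without a model of accretion and without large-sample
statistics? Two-phase fits exclude one specific cooling law at a nominal level
of 1--2\%. We construct two tests that hold for any number of events and need no
fitted parameter. The first gives $p=0.50\%$ against every source that fades and
softens with time, whatever its radius and its cooling law. The second applies to
black bodies with an arbitrary temperature history, and bounds the $p$-value by
$0.11\%$ for radii up to 20 km and by $0.052\%$ for radii up to 16 km. It also
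shows that a black body responsible for the first second had a radius above 47 km
at 95\% CL. We discuss oscillations and the dependence on the choice of the cuts.
\end{abstract}

\section{Introduction}
The neutrino burst of SN1987A consists of 16 events in Kamiokande-II \cite{k},
8 in IMB \cite{i} and 5 in Baksan \cite{b}, background included. Theory predicts
a short phase of accretion followed by the cooling of the compact object. The
evidence for the first phase has been assessed by comparing a two-phase fit with
a black body of fixed radius and exponentially falling temperature:
\begin{itemize}\itemsep0pt
\item Loredo and Lamb \cite{ll} found a Bayesian preference for two components.
\item With their flux, and the accreting mass fixed at $0.5M_\odot$, Pagliaroli
et al.\ \cite{first} quoted $p=0.12\%$, or $3.2\sigma$.
\item The same authors then abandoned that flux, whose composite spectrum is not
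seen in simulations, and obtained $p=2\%$ \cite{ap09}. This is the $2.5\sigma$
evidence presented by Vissani et al.\ \cite{issue}, our starting point.
\item Bozza et al.\ \cite{bozza} added a finite rise time and reported a
confidence level of about 99\%.
\end{itemize}
Comparisons with individual simulations are found in \cite{oq,li,fio}.

These figures have two limitations. They concern parametric models, so a
different cooling law could escape them. Moreover, the $\chi^2$ law used to turn
a likelihood ratio into a $p$-value is not guaranteed here. The sample is small,
the accreting mass lies on a boundary under the null hypothesis, and the other
accretion parameters are then undefined \cite{davies}. The two-phase likelihood
is even unbounded when the duration of accretion tends to zero \cite{ap09}.

We remove both limitations. We use a known feature of the data, the low energy of
the early Kamiokande-II events \cite{jcap,first,li}: see Table~\ref{data}. What is
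new, to our knowledge, is a pair of inequalities that turn this feature into
finite-sample significances against entire classes of sources.

\begin{table}[h]
\centering\small
\begin{tabular}{l|c|ccccc|ccc|c}
 & start & \multicolumn{5}{c|}{first window} & \multicolumn{3}{c|}{second window} & next\\
event & K1&K2&K3&K4&K5&K6&K7&K8&K9&K10\\ \hline
time [s] &0&0.107&0.303&0.324&0.507&0.686&1.541&1.728&1.915&9.219\\
energy [MeV] &20.0&13.5&7.5&9.2&12.8&6.3&35.4&21.0&19.8&8.6
\end{tabular}
\caption{\em\small The first ten events of Kamiokande-II, as listed in \cite{v15}.\label{data}}
\end{table}

\section{Statistics without Offset Times}
We call an event {\em soft} if its observed energy is between 4.5 and 15 MeV, and
{\em hard} if it is above 15 MeV. The two kinds form independent Poisson processes
with rates $s(t)+b_s$ and $h(t)+b_h$. Here $s,h$ are due to inverse beta decay, as
in the fits, and $b_s,b_h$ are the constant background rates. In 30 s one expects
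5.6 background events above 4.5 MeV and 0.55 above 7.5 MeV \cite{v15}, so that
\begin{equation}
b_s\le 0.187\mbox{ Hz},\qquad q_b\equiv\frac{b_s}{b_s+b_h}\ge 0.9 .
\label{bk}
\end{equation}

The emission begins at an unknown instant. Let $t_*$ be the time of the first hard
event after it. We identify this event with K1. As in the fits, this assumes that
K1 did not precede the burst and that the list omits no earlier hard event of the
burst. Since $t_*$ is a stopping time, the later events are still Poisson with the
same rates when we condition on it. Our bounds hold for every $t_*$, so no offset
time has to be estimated. K1 starts the clock and is not counted, being hard by
definition.

We count the soft and hard events, $S_j$ and $H_j$, in the windows
\begin{equation}
W_1=(t_*,\,t_*+1\mbox{ s}],\qquad W_2=(t_*+1\mbox{ s},\,t_*+5.6\mbox{ s}] .
\end{equation}
The first second is the interval singled out by theory and in \cite{first,issue}.
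The values 5.6 s and 15 MeV are the duration of the IMB burst and the threshold of
that detector. Table~\ref{data} gives
\begin{equation}
S_1=5,\quad H_1=0;\qquad S_2=0,\quad H_2=3 .
\label{obs}
\end{equation}
The $p$-value of a class of sources is the supremum, over the class, of the
probability of a result at least as extreme as the observed one. Any upper bound
on it is a valid $p$-value for any sample size. This is the sense in which our
tests are exact.

\section{Astrophysics and Hypotheses on the Emission}
Let $r(E_\nu)$ be the probability that a recorded event of neutrino energy $E_\nu$
is classified as hard. It grows with $E_\nu$, as we verify below. Let $\mu$ be a
spectrum of recorded events, with rates $s=\int(1-r)\,d\mu$ and $h=\int r\,d\mu$.
Multiply it by a non-increasing function $\lambda(E_\nu)\ge0$, and call the new
rates $s_\lambda,h_\lambda$. Then
\begin{equation}
s_\lambda h-s\,h_\lambda=\frac12\iint[\lambda(E)-\lambda(E')]\,[r(E')-r(E)]\,
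d\mu(E)\,d\mu(E')\ge0 .
\label{cheb}
\end{equation}
This is Chebyshev's inequality, in the form familiar from the theory of monotone
likelihood ratios \cite{karlin}. We apply it to two classes of sources.

\head{Any cooling source}
We say that a flux is {\em cooling} if, for any two times $t<t'$ after the onset,
\begin{equation}
\Phi(t',E_\nu)=\lambda(E_\nu)\,\Phi(t,E_\nu),\qquad 0\le\lambda\le1,\quad
\lambda\mbox{ non-increasing},
\label{cool}
\end{equation}
where $\lambda$ may depend on $t$ and $t'$. An example is
$\Phi\propto R(t)^2E_\nu^2F(E_\nu/T(t))$ with arbitrary non-increasing $R(t)$ and
$T(t)$, provided that $g_F(z)\equiv-zF'(z)/F(z)$ is non-negative and
non-decreasing. Indeed, in this case $\lambda\le1$ and
$d\ln\lambda/d\ln E_\nu=g_F(E_\nu/T(t))-g_F(E_\nu/T(t'))\le0$.
The condition holds for the Fermi-Dirac function $F=1/(1+e^{z-\xi})$ with any
fixed degeneracy $\xi$, since $g_F=z/(1+e^{\xi-z})$. Thus the class contains the
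one-phase model of \cite{ap09,issue} for all values of its parameters. It also
contains power-law cooling, plateaus and shrinking neutrino-spheres.

Let $q(t)=(s+b_s)/(s+b_s+h+b_h)$ be the probability that an event at time $t$ is
soft. {\em For any cooling source,}
\begin{equation}
q(t')\ge\min\{q(t),\,q_b\}\qquad\mbox{when }t'>t .
\label{mono}
\end{equation}
To prove this, call $m$ the right-hand side, and set $X(t)=(1-m)s(t)-mh(t)$ and
$X_b=(1-m)b_s-mb_h$. By the definition of $m$ we have $X_b\ge0$ and
$X(t)\ge-X_b$. The claim is $X(t')\ge-X_b$. If $h(t)=0$, then $h(t')=0$ and the
claim is evident. Otherwise $\ell=h(t')/h(t)$ lies in $[0,1]$, and
Eq.~(\ref{cheb}) gives $s(t')\ge\ell s(t)$. Hence
$X(t')\ge\ell X(t)\ge-\ell X_b\ge-X_b$.

\head{Any compact black body}
The second class restricts the size and leaves the time evolution free:
\begin{equation}
\Phi(t,E_\nu)=\frac{\pi c}{(2\pi\hbar c)^3}\,\frac{R^2}{D^2}\,E_\nu^2
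\int f(E_\nu/T)\,d\nu_t(T),\qquad f(z)=\frac1{1+e^z}.
\label{bb}
\end{equation}
Here $D=50$ kpc, and $\nu_t$ is any positive measure of total weight at most 1.
The temperature may rise, fall or vary over the surface, and the radius may change
in any manner below $R$. Radius and temperature are those seen from infinity. A
star of 12 km and $1.4M_\odot$ has $R=14.8$ km, and one of 14 km and $2M_\odot$ has
$R=18.4$ km. The range expected in \cite{ap09} is 10--20 km.

Let $\hat s(T)$ and $\hat h(T)$ be the rates due to a single black body of radius
10 km, and let a dot denote $T\,d/dT$. Choose any $T_0$ and define
$\beta=\dot{\hat s}(T_0)/\dot{\hat h}(T_0)$ and
$\alpha=\hat s(T_0)-\beta\hat h(T_0)$. {\em For any flux of the form (\ref{bb}),}
\begin{equation}
s(t)\le\alpha\left(\frac{R}{10\mbox{ km}}\right)^2+\beta\,h(t) .
\label{line}
\end{equation}
In words, a small surface can yield many soft events only by being hot, and then
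it yields many hard events too.

For the proof, note that $T\,\partial_Tf(E_\nu/T)=G(E_\nu/T)$, where
$G(z)=zf(1-f)>0$. The function $-zG'/G=z\tanh(z/2)-1$ is increasing. Hence, for
$T<T'$, the ratio $G(E_\nu/T)/G(E_\nu/T')$ decreases with $E_\nu$. By
Eq.~(\ref{cheb}), $\dot{\hat s}/\dot{\hat h}$ is a non-increasing function of $T$.
Therefore $\hat s-\beta\hat h$, which vanishes for $T\to0$, grows up to $T_0$ and
falls afterwards. Its maximum is $\alpha\ge0$. Integrating
$\hat s-\beta\hat h\le\alpha$ against $\nu_t$ and multiplying by
$(R/10\mbox{ km})^2$ gives Eq.~(\ref{line}).

\head{Detector response and values of the constants}
We adopt the description of Kamiokande-II given in \cite{v15} and the cross
section of \cite{sv}. With energies in MeV, $E$ the true positron energy and
$\Delta=1.293$,
\begin{align}
&E_\nu=\frac{E+\Delta}{1-E/m_p},\qquad J=\frac{(1+E_\nu/m_p)^2}{1+\Delta/m_p},
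\nonumber\\
&\eta=0.93\left[1-\frac{0.2}{E}-\Big(\frac{2.5}{E}\Big)^2\right]_+,\qquad
\delta E=1.27\sqrt{E/10}+E/10,\\
&\bar\sigma=(E_\nu-\Delta)\sqrt{(E_\nu-\Delta)^2-m_e^2}\;
e^{-0.07056L+0.02018L^2-0.001953L^4},\qquad L=\ln E_\nu .\nonumber
\end{align}
These are the neutrino energy, the Jacobian, the efficiency, the resolution and
the cross section in units of $10^{-43}$ cm$^2$. The 2140 t of water contain
$1.43\times10^{32}$ free protons. Thus $\hat s=\int w_s f(E_\nu/T)\,dE$ and
$\hat h=\int w_h f(E_\nu/T)\,dE$, where
\begin{equation}
w_s=w\,[\mathcal N(z_1)-\mathcal N(z_2)],\quad w_h=w\,\mathcal N(z_2),\quad
w=2.969\times10^{-5}\,E_\nu^2\,\bar\sigma J\eta\ \ \mbox{Hz/MeV}.
\label{w}
\end{equation}
Here $\mathcal N$ is the normal distribution function, $z_1=(E-4.5)/\delta E$ and
$z_2=(E-15)/\delta E$. The function $r=\mathcal N(z_2)/\mathcal N(z_1)$ is
increasing, as announced, because $\mathcal N'/\mathcal N$ is decreasing,
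$z_2<z_1$ and $dz_2/dE>dz_1/dE>0$.

\begin{table}[t]
\centering\small
\begin{tabular}{rrl|rrl}
$E$&$E_\nu$&$w_s$&$E$&$E_\nu$&$w_h$\\ \hline
5&6.327&0.01177&10&11.415&0.0042\\
7.5&8.864&0.0931&15&16.558&0.7446\\
10&11.415&0.2996&20&21.757&4.128\\
12.5&13.979&0.6033&25&27.013&10.69\\
15&16.558&0.7442&30&32.327&21.95\\
17.5&19.150&0.6315&35&37.699&39.98\\
20&21.757&0.4278&40&43.132&67.12\\
22.5&24.378&0.2555&45&48.625&106.0\\
25&27.013&0.1438&50&54.180&159.4\\
27.5&29.662&0.0789&55&59.798&230.7\\
30&32.327&0.0431&60&65.480&323.4\\
&&&65&71.227&441.1\\
&&&70&77.041&588.2
\end{tabular}
\vskip4mm
\begin{tabular}{c|cccc|cc|cc}
&&&&&\multicolumn{2}{c|}{calculated}&\multicolumn{2}{c}{adopted}\\
$T_0$&$\hat s$&$\dot{\hat s}$&$\hat h$&$\dot{\hat h}$&$\alpha$&$\beta$&$\alpha$&$\beta$\\ \hline
4&0.1620&0.5318&0.2725&1.702&0.0769&0.3123&0.0785&0.319\\
4.5&0.2342&0.6974&0.5586&3.322&0.1170&0.2099&0.119&0.214\\
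5&0.3161&0.8595&1.032&5.900&0.1658&0.1457&0.169&0.149
\end{tabular}
\caption{\em\small Above, the weights of Eq.~(\ref{w}) in Hz/MeV. Below, the rates
and $\alpha$ in Hz, and the pure number $\beta$. Energies and temperatures are in
MeV. The dotted rates are obtained by replacing $f$ with $G$.\label{const}}
\end{table}

Four integrals at a single temperature thus control all temperature histories. We
evaluated them by hand as sums over the nodes of Table~\ref{const}, with a step of
2.5 MeV for the soft rates and of 5 MeV for the hard ones. The integrands are
smooth and the sums converge rapidly. At $T_0=4.5$ MeV, halving the step changes
the hard sums by less than 0.2\%, and even doubling the step changes $\hat s$ by
only 1\%. To cover this error we round $\alpha$ and $\beta$ upward by about 2\%,
which can only weaken Eq.~(\ref{line}).

\section{Two Exact Tests on Kamiokande-II}
The counts (\ref{obs}) lead to four results, which we derive in turn.\footnote{We
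convert to $\sigma$ with the two-sided convention of \cite{first}. The one-sided
convention gives about $0.2\sigma$ less. Comparisons are best made on the
$p$-values.}
(a)~The class of all cooling sources has $p=0.50\%$, or $2.8\sigma$.
(b)~For black bodies, the $p$-value is at most $1.11\times10^{-3}$ ($3.3\sigma$)
when $R\le20$ km, and at most $5.2\times10^{-4}$ ($3.5\sigma$) when $R\le16$ km.
(c)~A black body requires $R>47$ km at 95\% CL and $R>35$ km at 99\% CL.
(d)~If the length of the first window is left free and the search is paid for,
the two bounds in (b) become 0.46\% and 0.19\%.

\head{(a) The cooling test}
Condition on $t_*$ and on the totals $n_j=S_j+H_j$. Then $S_1$ and $S_2$ are
independent binomial variables. Their probabilities $q_1,q_2$ are the averages of
$q(t)$ over $W_1,W_2$, weighted with the total rate. By Eq.~(\ref{mono}), at every
$t'$ in $W_2$ we have $q(t')\ge\min\{\sup_{W_1}q,\,q_b\}$, and therefore
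$q_2\ge\min\{q_1,q_b\}$.

We order the outcomes by $S_1/n_1-S_2/n_2$ and maximize over the unknown
probabilities, following the idea of Barnard \cite{barnard}. For $n_1=5$ and
$n_2=3$, the observed outcome is the single most extreme one. Its probability is
$q_1^5(1-q_2)^3$. If $q_1>q_b$, this is at most $(1-q_b)^3\le10^{-3}$ by
Eq.~(\ref{bk}). Otherwise it is at most $q_1^5(1-q_1)^3$, which is largest at
$q_1=5/8$. Thus
\begin{equation}
p_{\rm cool}=\Big(\frac58\Big)^5\Big(\frac38\Big)^3=5.03\times10^{-3}.
\label{pcool}
\end{equation}
A steady source with $q=5/8$ attains this value. The result does not use the
distance, the size of the cross section or the efficiency.

\head{(b) The size test}
The statistic is $K=S_1-H_1$, and its observed value is 5. Given $t_*$, the counts
$S_1,H_1$ are independent Poisson variables, with means $x,y$. Integrating
Eq.~(\ref{line}) over $W_1$, and using $b_h\ge0$, we get
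\begin{equation}
x\le\rho+\beta y,\qquad
\rho=\left[0.187\mbox{ Hz}+\alpha\,(R/10\mbox{ km})^2\right]\times1\mbox{ s}.
\label{xy}
\end{equation}
{\em For $0<\beta<1/2$, this constraint implies}
\begin{equation}
P(K\ge5)\le
\begin{cases}
\displaystyle\frac{0.1755\;e^{\gamma\rho}}{(1-\beta)(1+\gamma)^5}
&\mbox{if }\rho<5\beta,\\[4mm]
\displaystyle1-e^{-\rho}\sum_{k=0}^4\frac{\rho^k}{k!}&\mbox{if }\rho\ge5\beta,
\end{cases}
\qquad
\gamma=\frac{1-\bar x/6}{\beta},\quad \bar x=\frac{\beta(5-\rho)}{1-\beta}.
\label{psize}
\end{equation}

The probability grows with $x$, so we set $x=\rho+\beta y$ and call it $P(y)$.
The probabilities $\pi_k=P(K=k)$ follow Skellam's law \cite{skellam}, with
generating function $\exp[x(z-1)+y(1/z-1)]$. Differentiating it with respect to
$y$ and to $z$ gives
\begin{equation}
\frac{dP}{dy}=\beta\pi_4-\pi_5,\qquad 5\pi_5=x\pi_4-y\pi_6 .
\label{rec}
\end{equation}
The Poisson law is log-concave, and convolution preserves log-concavity
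\cite{hoggar}. Hence $\pi_{k+1}/\pi_k$ does not increase with $k$. Also,
$P(y)\to0$ for $y\to\infty$ because $\beta<1$, so $P$ has a maximum.

At a stationary point $\pi_5=\beta\pi_4$, and so $\pi_{k+1}\le\beta\pi_k$ for all
$k\ge4$. The second of Eqs.~(\ref{rec}) then gives
$x\le5\beta+\beta^2y=5\beta+\beta(x-\rho)$, that is, $x\le\bar x$.

If $\rho\ge5\beta$, then $\bar x\le\rho$ and no stationary point has $y>0$. The
maximum is at $y=0$, which is the second line of Eq.~(\ref{psize}).

If $\rho<5\beta$, then $dP/dy=\pi_4(\beta-\rho/5)>0$ at $y=0$, and the maximum is
at a stationary point. There, $P\le\pi_5/(1-\beta)$. Using
$(5+j)!\ge5!\,6^j$, then $x\le\bar x$ and $y=(x-\rho)/\beta$, we find
\begin{equation}
\pi_5=e^{-x-y}\sum_{j\ge0}\frac{x^{5+j}y^j}{(5+j)!\,j!}
\le\frac{x^5}{5!}\,e^{-x-y(1-x/6)}
\le e^{\gamma\rho}\,\frac{x^5e^{-(1+\gamma)x}}{5!}.
\end{equation}
The last expression is largest at $x=5/(1+\gamma)$, and $5^5e^{-5}/5!<0.1755$.
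This proves the first line. The numerical values are in Table~\ref{res}.

\begin{table}[t]
\centering\small
\begin{tabular}{c|ccc|c|l}
$R$ [km]&$T_0$ [MeV]&$\rho$&$\gamma$&bound on $p$&meaning of the radius\\ \hline
10&5&0.356&5.80&$1.2\times10^{-4}$&reference value of \cite{issue}\\
13&5&0.473&5.82&$2.2\times10^{-4}$&cooling radius fitted in \cite{first}\\
16&5&0.620&5.85&$5.2\times10^{-4}$&cooling radius fitted in \cite{ap09}\\
20&4.5&0.663&3.75&$1.11\times10^{-3}$&top of the expected range\\
26&4.5&0.991&3.82&$3.8\times10^{-3}$&best one-phase fit of \cite{ap09}\\
35&4&1.149&2.19&$9.7\times10^{-3}$&99\% CL limit\\
47&4&1.921&--&$4.6\times10^{-2}$&95\% CL limit
\end{tabular}
\caption{\em\small The bound (\ref{psize}), with the adopted constants of
Table~\ref{const}. Each line covers all smaller radii and all temperature
histories. The choice of $T_0$ costs no trial factor, since every $T_0$ bounds the
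same probability.\label{res}}
\end{table}

\head{(c) The radius in the first second}
The radii that the test does not reject form a confidence set. The last two lines
of Table~\ref{res} therefore give
\begin{equation}
R>47\mbox{ km at 95\% CL},\qquad R>35\mbox{ km at 99\% CL}.
\label{lim}
\end{equation}
Only the time average of the emitting area enters Eq.~(\ref{xy}), so the limits
apply to the root mean square radius in $W_1$. At 95\% CL the area exceeds ten
times that of a typical neutron star. As a check, the accretion flux given as an
example in \cite{ap09} is equivalent, at its start, to a black body of 82 km.

\head{(d) The size test without a time window}
Let $S(\tau),H(\tau)$ be the counts in $(t_*,t_*+\tau]$, with $\tau$ in seconds.
For $1\le u\le1+1/\beta$, define
\begin{equation}
M_u(\tau)=u^{S(\tau)}\,[1-\beta(u-1)]^{H(\tau)}\,e^{-(u-1)\rho\tau}.
\end{equation}
Over any interval, $M_u$ is multiplied by a factor that is independent of the past
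and has mean
\begin{equation}
\exp\Big\{(u-1)\int\big[s+b_s-\beta(h+b_h)-\rho\big]\,d\tau\Big\}\le1 ,
\end{equation}
where we used Eq.~(\ref{line}). Thus $M_u$ is a non-negative supermartingale that
starts from 1, and so is its uniform average $M=\beta\int M_u\,du$. This is the
method of mixtures of Robbins \cite{robbins}. Ville's inequality \cite{ville}
states that such a process ever reaches the level $m$ with probability at most
$1/m$. We may therefore choose $\tau$ after looking at the data.

At $\tau=0.686$ we have $S=5$ and $H=0$. With $\zeta=0.686\rho$,
\begin{equation}
M=\frac{120\,\beta e^{\zeta}}{\zeta^6}\,\big[Q(\zeta+\zeta/\beta)-Q(\zeta)\big],
\qquad Q(v)=1-e^{-v}\sum_{k=0}^5\frac{v^k}{k!}.
\end{equation}
For $R=20$ km we have $\zeta=0.4548$ and $M=4572\times0.0476$, so $p\le0.46\%$.
For $R=16$ km we have $\zeta=0.4250$ and $M=4638\times0.1145$, so $p\le0.19\%$.

\section{The Role of Oscillations and Neutrino Masses}
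\noindent{\bf Does flavor conversion affect the size test?}
With an energy-independent conversion probability $P_x$, the observed flux is
$(1-P_x)\Phi_{\bar\nu_e}+P_x\Phi_{\bar\nu_x}$. If both flavors have the form
(\ref{bb}), so does this combination. Results (b)--(d) hold for any $P_x$, even one
that depends on time, and for any temperatures of the two flavors.

\head{Does it affect the cooling test?}
In \cite{ap09,issue} the two flavors cool together, with a fixed ratio
$k=T_x/T_{\bar e}$ between 1 and 1.5. The spectral shape is then
$F(z)=Cf(z)+f(z/k)$, where $C=k^4(L_{\bar e}/L_x)(1-P_x)/P_x$. For $P_x\ge0.31$,
and luminosities equal within a factor of 2, we have $C\le23$. We show that $g_F$
is non-decreasing for all $C\le50$, so that Eq.~(\ref{pcool}) covers this whole
range.

Let $g(z)=z[1-f(z)]$ be the logarithmic slope of a single Fermi-Dirac function.
From $g'=1+f\,(g-1)$ we get $1/2\le g'\le1+e^{-2}$, and $g'\ge1$ when $z\ge2$. With
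$\theta=Cf(z)/F(z)$ we have $g_F=\theta g(z)+(1-\theta)g(z/k)$, and
\begin{equation}
z\,g_F'=\Big[\theta\,z\,g'(z)+(1-\theta)\,\frac zk\,g'\Big(\frac zk\Big)\Big]
-\theta(1-\theta)\Big[g(z)-g\Big(\frac zk\Big)\Big]^2 .
\end{equation}
Put $d=z-z/k$, so that $z/k\ge2d$. The first term is at least $d$, and it is at
least $2d$ when $d\ge1$. The subtracted term is at most
$1.3\,\theta(1-\theta)d^2\le0.325\,d^2$. This settles the cases $d\le3$ and
$3\le d\le6$. For $d\ge6$ we use $\theta\le Cf(z)/f(z/k)\le2Ce^{-d}$, which bounds
the subtracted term by $130\,d^2e^{-d}<2d$. Thus $g_F'\ge0$ in all cases.

\head{What about the Earth and the masses?}
The Earth matter effect depends on energy and is not covered exactly. It changes
the Kamiokande-II counts by about 0.5\% \cite{issue}, and small distortions have a
limited impact. Suppose that the odds $q_2/(1-q_2)$ may fall below their lower
bound by a factor $\omega\ge1$. Then the upper bound on $1-q_2$ grows by at most
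$\omega$, and Eq.~(\ref{pcool}) by at most $\omega^3$. As for the masses, the limit
$m_\nu<0.45$ eV \cite{katrin} keeps the delays below 15 ms for $E_\nu>6$ MeV,
which is negligible on the scale of our windows.

\section{Remaining Open Issues}
\noindent{\bf How much do the choices matter?}
No analysis of these events can be blind, and we designed our tests knowing the
data. The $p$-values are exact for the stated statistics and cuts. They contain no
allowance for other tests that one might have tried.

The cooling test needs no fine tuning. Its result is the same for any energy cut
between 13.5 and 19.8 MeV, any end of $W_1$ between 0.69 and 1.54 s, and any end of
$W_2$ between 1.92 and 9.21 s. It does depend on the treatment of K1. If one starts
the clock on the first event of any energy and also counts that event, the result
is $\max_q q^5(6-5q)(1-q)^3=1.5\%$. We prefer a hard trigger because a soft event
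can easily be background, and so cannot mark the onset.

For the size test, result (d) removes the choice of the window. The dependence on
the energy cut remains, and a higher cut would give a weaker bound.

\head{Is the $3.2\sigma$ of the composite model surpassed?}
Only for $R\le20$ km, with the one-second window. For an unrestricted radius our
0.50\% improves on the 1--2\% of \cite{ap09,issue,bozza}, but it does not reach the
nominal 0.12\% of \cite{first}. That number, however, refers to a single cooling
law, relies on the $\chi^2$ approximation, and was superseded by its own authors.

\head{Was it accretion?}
The tests indicate that the first second was softer than the following ones, and
that it did not come from a black body of the size of a neutron star. Emission from
accreting matter has both properties. So does an extended mantle that heats up
while it contracts, and our tests do not separate the two.

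\section{Summary and Discussion}
We reconsidered the evidence for an initial phase of emission in SN1987A, and
reached the following conclusions.
1.~The evidence can be quantified without a model of accretion, without fitting
offset times and without asymptotic formulae.
2.~The 2\% significance against exponential cooling becomes 0.50\% against every
cooling source.
3.~Black bodies of up to 20 km are disfavored at more than $3\sigma$, whatever
their temperature history. The $p$-value stays below 0.5\% after a search over all
lengths of the time window.
4.~If the first second is attributed to a black body, its radius exceeds 47 km at
95\% CL.
The two tests share five events, so their $p$-values must not be multiplied.

\section*{Questions}
\noindent{\bf Would IMB and Baksan wash out the effect?}
We left them out because the offsets between the clocks are unknown. As an
indication only, one can align the three first events and pool the others. This
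gives $(S_1,H_1;S_2,H_2)=(5,3;0,9)$. Fisher's one-sided probability for this table
is $\binom85/\binom{17}5=0.9\%$, against $1/\binom85=1.8\%$ for Kamiokande-II
alone. The contrast between the windows is not diluted.

\vskip3mm\noindent{\bf How sensitive is the size test to the response?}
A change of the distance, or of the overall normalization, only rescales $R$. If the
soft signal were 10\% larger than we assumed, for instance because of elastic
scattering or of an error in the efficiency, $\alpha$ and $\beta$ would grow by
10\%. Eq.~(\ref{psize}) would then give $1.7\times10^{-3}$ at 20 km and
$7.2\times10^{-4}$ at 16 km.

\vskip3mm\noindent{\bf What if the surface is not perfectly black?}
Multiply $f$ by a non-decreasing function $\epsilon(E_\nu)$ with
$0\le\epsilon\le\epsilon_0$. Since $r$ is increasing, $w_s-\beta w_h$ changes sign
once, from positive to negative, at some neutrino energy $E_c$. Hence
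\begin{equation}
\int(w_s-\beta w_h)\,\epsilon f\,dE\le\epsilon(E_c)\int(w_s-\beta w_h)\,f\,dE
\le\epsilon_0\,\alpha .
\end{equation}
All bounds then hold with $R^2$ replaced by $\epsilon_0R^2$. An emissivity that
grows with energy has $\epsilon_0=1$, and a spectrum pinched by a degeneracy
$\xi>0$ has $\epsilon_0=e^{\xi}$.

\end{document}
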